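\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage[hidelinks]{hyperref}
\usepackage{a4wide}
\usepackage{enumitem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\id}{\mathrm{id}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{constr}[thm]{Construction}
\setlist{leftmargin=*}
\setlist[enumerate,1]{label=\textup{(\roman*)}}

\title{Exotic Calabi--Yau and $\Spin(7)$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

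\begin{document}

\begin{abstract}
We show that there is no bound on the number of smooth structures on a closed
topological manifold that carry Ricci-flat metrics. The examples are projective
manifolds with trivial canonical bundle and fundamental group $\Z/8$, and appear
to be the first closed Ricci-flat K\"ahler manifolds that are homeomorphic
without being diffeomorphic. They are free quotients of products of Calabi--Yau
manifolds. The homeomorphisms come from surgery on an octic double solid with an
automorphism of order 8, and the smooth structures are separated by their stable
tangent bundles. The same mechanism gives two asymptotically conical manifolds
with holonomy $\Spin(7)$ that are homeomorphic but not PL homeomorphic.
\end{abstract}

\maketitle

\section{Introduction}

How far does the topology of a Ricci-flat manifold determine its smooth
structure? Homeomorphic closed flat manifolds are diffeomorphic, by Bieberbach's
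theorem. Crowley and Nordstr\"om \cite{cn} showed that this fails for Ricci-flat
manifolds, by finding two pairs of closed 7-manifolds with holonomy $G_2$ in
which one member is the connected sum of the other with a Milnor sphere. They
also explained why their approach does not reach Ricci-flat K\"ahler manifolds
or holonomy $\Spin(7)$. In this paper we find exotic examples in the K\"ahler
case, and in families of arbitrary size.

\begin{thm}\label{thm:cy}
For every $k$ and all sufficiently large $m$, there are $k$ complex projective
manifolds of dimension $m$, with trivial canonical bundle and fundamental group
$\Z/8$, that are all homeomorphic and pairwise non-diffeomorphic. They carry
Ricci-flat K\"ahler metrics whose universal covers are holomorphically isometric.
\end{thm}

The restricted holonomy of these metrics is a product of special unitary groups.
We do not settle whether there are \emph{closed} exotic pairs with irreducible
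holonomy $SU(n)$, $Sp(n)$ or $\Spin(7)$. For holonomy $\Spin(7)$ we do obtain
complete ones.

\begin{thm}\label{thm:spin7}
There are two complete, asymptotically conical 8-manifolds with holonomy
$\Spin(7)$ and fundamental group $\Z/8$ that are homeomorphic but not PL
homeomorphic. In particular they are not diffeomorphic.
\end{thm}

\subsection{The main examples}

Let $\Gamma \subset U(1)$ be the cyclic group generated by $g = e^{2\pi i/8}$.
Consider a smooth octic double solid
\[ Y = \{ w^2 = f(x_0,x_1,u,v) \} \subset \PP(1,1,1,1,4), \]
where $f$ is a polynomial in $x_0$, $x_1$, $uv$, $u^8$ and $v^8$, chosen as in
Construction \ref{constr:y}. This is a simply-connected Calabi--Yau 3-fold. For
$a \in \{1,5\}$, let $Y_a$ denote $Y$ with the action
\begin{equation}\label{eq:action}
g \cdot (x_0,x_1,u,v,w) = (x_0,\, x_1,\, g^a u,\, g^{-a}v,\, w).
\end{equation}
For each $n \geq 1$ there is also a Calabi--Yau hypersurface
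$Z_n \subset (\PP^1)^{4n}$ on which $\Gamma$ acts freely
(Construction \ref{constr:z}). For $0 \leq j \leq r$ we divide by the diagonal
action and set
\begin{equation}\label{eq:xj}
X_j := \big( Y_1^{\,r-j} \times Y_5^{\,j} \times Z_n \big)/\Gamma .
\end{equation}

\begin{thm}\label{thm:main}\hfill
\begin{enumerate}
\item Each $X_j$ is a projective manifold of dimension $3r+4n-1$, with trivial
canonical bundle and fundamental group $\Gamma$.
\item The manifolds $X_0, \dots, X_r$ are homeomorphic.
\item If $2^n > (24r+4)^2$ and $X_i$ is diffeomorphic to $X_j$, then $i = j$ or
$i = r-j$.
\end{enumerate}
\end{thm}

Thus in complex dimension $m$ a single topological manifold can have
$m/6 - O(\log m)$ Ricci-flat smooth structures. The smallest pair covered by the
theorem has $r = 2$, $n = 12$ and $m = 53$; we have not tried to minimise the
dimension.

\subsection{The homeomorphisms}

The strategy of \cite{cn} is to compute a complete set of invariants for many
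examples and look for coincidences. No such classification is available for the
$X_j$. We prove instead that the two actions on $Y$ become topologically
indistinguishable once they are made free.

\begin{thm}\label{thm:borel}
Let $Z$ be a closed, simply-connected smooth manifold of even dimension with a
free, orientation-preserving smooth action of $\Gamma$. Then
$Y_1 \times_\Gamma Z$ and $Y_5 \times_\Gamma Z$ are homeomorphic.
\end{thm}

The fixed set of $\Gamma$ in $Y_a$ is a curve with normal representation
$2\chi^a$, where $\chi$ is the standard character. The unit spheres of $2\chi^5$
and $2\chi$ are related by an equivariant homotopy equivalence whose normal
invariant over $B\Gamma$ vanishes topologically (Lemma \ref{lem:beta}), though
not smoothly. The main work, in \S\ref{sec:threefold}, is to extend this local
equivalence over all of $Y$. The free part of $Y/\Gamma$ has dimension only 6,
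so Kreck's modified surgery reduces the problem to two characteristic numbers.
In \S\ref{sec:smooth} we show that the difference of the two representations is
still visible in the stable tangent bundle of $X_j$. Theorem \ref{thm:spin7} is
proved in \S\ref{sec:spin7}, using the same pair of representations.

\subsection{Context}

Simply-connected Calabi--Yau 3-folds have unique smooth structures, and
homeomorphic Calabi--Yau complete intersections in projective space are
diffeomorphic; see \cite[\S1.4]{cn} for these results of Zhubr and Traving.
Oguiso and Peternell \cite{op} study which K\"ahler manifolds can be homeomorphic
to a Calabi--Yau or hyper-K\"ahler manifold, and ask about exotic structures in
the latter case. We know of no earlier exotic pairs of closed Ricci-flat K\"ahler
manifolds, or of complete manifolds with holonomy $\Spin(7)$.

Several of our topological ingredients are classical. Milnor \cite{microbundles}
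discovered that the stable tangent bundle is not a topological invariant, and his
counterexample to the Hauptvermutung \cite{hauptvermutung} uses thickenings of
lens spaces, as \S\ref{sec:spin7} does. The characters $\chi$ and $\chi^5$ of
$\Z/8$ underlie the simplest non-linear similarity of Cappell and Shaneson
\cite{cs}. Normal invariants of lens spaces play a central role in that theory
(see \cite{hp,young}), and it suggested our examples, although we do not use a
non-linear similarity itself. The map \eqref{eq:petrie} is an instance of a
construction of Meyerhoff and Petrie \cite{mp}. The invariants of
\S\ref{sec:spin7} are of the kind introduced by Kreck and Stolz \cite{ks}, and
the metrics there are quotients of one constructed by Lehmann \cite{lehmann}.

\section{Background}

We collect the results from surgery theory that we need, and then make the one
computation on which both constructions rest.

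\subsection{Normal invariants}

General references are \cite{wall,kirby,mm}. Normal bordism classes of degree one
normal maps to a compact manifold $N$, with the boundary allowed to vary,
correspond to $[N, G/\Top]$, or to $[N, G/O]$ in the smooth category. A homotopy
equivalence of pairs $F \colon (N',\partial N') \to (N,\partial N)$ has a normal
invariant $\eta(F)$ in this set, with the following properties.
\begin{enumerate}[label=(N\arabic*)]
\item If $F$ is transverse to a submanifold $K$ (possibly of codimension 0) and
restricts to a homotopy equivalence of pairs over it, then that restriction has
normal invariant $\eta(F)|_K$.
\item Pulling $F$ back along a fibre bundle over $N$ with compact manifold fibre
pulls back $\eta(F)$.
\item A fibre homotopy equivalence between the sphere bundles of two vector
bundles over a closed manifold $B$ determines a class in $[B,G/O]$. The induced
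maps of sphere bundles and of disc bundles have the pull-back of this class as
their normal invariant.
\end{enumerate}
For a finite complex $K$ the group $[K,G/\Top]$ is finitely generated abelian.
There are classes
\[ \ell_i \in H^{4i}(G/\Top;\Z_{(2)}), \qquad
   k_i \in H^{4i-2}(G/\Top;\Z/2) \qquad (i \geq 1) \]
that identify the localisation of $G/\Top$ at 2 with a product of
Eilenberg--MacLane spaces, and such that $1 + 8\sum \ell_i$ is rationally the
Hirzebruch class of the underlying stable bundle \cite{ms}, \cite[Chapter 7]{mm}.

\subsection{Two classification results}

\begin{prop}\label{prop:surgery}
Let $F \colon N' \to N$ be a simple homotopy equivalence of closed oriented
manifolds of dimension $2m \geq 6$ with fundamental group $\Gamma$. If
$\eta(F) \in [N,G/\Top]$ vanishes then $N'$ is homeomorphic to $N$.
\end{prop}

\begin{proof}
By the surgery exact sequence, it suffices that every element of
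$L^s_{2m+1}(\Z\Gamma)$ is the obstruction of a normal map to $N \times [0,1]$ that
is a homeomorphism on the boundary. This group is trivial for $m$ even. For $m$
odd it is $\Z/2$, detected by the codimension one Arf invariant (see
\cite[\S3]{mw}). In that case choose $S^1 \times D^{2m} \subset N \times (0,1)$
generating $\Gamma$, and replace $D^{2m}$ by the complement of a disc in the
Kervaire manifold.
\end{proof}

Let $B := B\Gamma \times \CP^\infty$. The next statement is the case of Kreck's
cancellation theorem in which the normal 2-type is $B \times B\Spin$.

\begin{thm}[{\cite[\S7, Corollary 4]{kreck}}]\label{thm:kreck}
Let $M$ and $M'$ be compact connected smooth 6-manifolds with equal Euler
characteristic, and let $b \colon \partial M \to \partial M'$ be a
diffeomorphism. Suppose that $N = M' \cup_b -M$ has a spin structure and a map to
$B$ such that
\begin{enumerate}
\item the restrictions $M \to B$ and $M' \to B$ are isomorphisms on $\pi_1$ and
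$\pi_2$;
\item $[N] = 0 \in \Omega_6^{\Spin}(B)$.
\end{enumerate}
If $M$ has $(S^3 \times S^3) \# (S^3 \times S^3)$ as a connected summand, then $b$
extends to a diffeomorphism $M \to M'$.
\end{thm}

\begin{lem}\label{lem:bordism}
An element of $\Omega_6^{\Spin}(B)$ is zero if its characteristic numbers $h^3$
and $p_1h$ vanish, where $h$ generates $H^2(\CP^\infty)$.
\end{lem}

\begin{proof}
The stable splitting of a product and the equivalence
$M\Spin \wedge \CP^\infty \simeq \Sigma^2 M\Spin^c$ give
\[ \Omega_6^{\Spin}(B) \cong \Omega_6^{\Spin}(\CP^\infty) \oplus
\widetilde\Omega_4^{\Spin^c}(B\Gamma) \oplus
\widetilde\Omega_6^{\Spin}(B\Gamma). \]
The first summand is $\Omega_4^{\Spin^c} \cong \Z^2$, and is detected by the two
numbers. The second is zero, since $H_2(B\Gamma;\Z) = H_4(B\Gamma;\Z) = 0$ and
$\Omega_1^{\Spin^c} = \Omega_3^{\Spin^c} = 0$.

For the third, the only terms of total degree 6 in the Atiyah--Hirzebruch spectral
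sequence are $E^2_{5,1} = \Z/2$ and $E^2_{4,2} = \Z/2$. The differential $d_2$ on
the first is dual to $Sq^2 \colon H^3 \to H^5$, which is non-zero on $B\Gamma$.
The differential $d_3$ on the second is the dual of $Sq^2 \colon H^2 \to H^4$
followed by the Bockstein $H_2(B\Gamma;\Z/2) \to H_1(B\Gamma;\Z)$, and both maps
are injective.
\end{proof}

\subsection{An equivalence of representation spheres}

Let $\lambda$ be the standard character of $U(1)$ and $\chi$ its restriction to
$\Gamma$. We write $y$ for the first Chern class of either. After rescaling to
unit length,
\begin{equation}\label{eq:petrie}
(z_1,z_2) \mapsto (\bar z_1^{\,5} z_2^{2}, \; z_1^{13} + z_2^{5})
\end{equation}
is a $U(1)$-equivariant map
$\theta \colon S(\lambda^5 \oplus \lambda^{13}) \to S(\lambda \oplus \lambda^{65})$.
Both representations have Euler class $65y^2$, so $\theta$ has degree one. It
therefore defines a class $\beta \in [\CP^N, G/O]$ for every $N$. Up to sign, the
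underlying stable bundle is $\xi = \lambda + \lambda^{65} - \lambda^5 - \lambda^{13}$,
which has
\begin{equation}\label{eq:p1xi}
w_2(\xi) = 0, \qquad p_1(\xi) = 4032\, y^2 .
\end{equation}
Set $U_a := \chi^a \oplus \chi^a$. As a $\Gamma$-map, $\theta$ goes from $S(U_5)$
to $S(U_1)$.

\begin{lem}\label{lem:beta}
If a map from a finite complex $K$ to $\CP^\infty$ factors through $B\Gamma$, then
the pull-back of $\beta$ is trivial in $[K,G/\Top]$.
\end{lem}

\begin{proof}
The reduced integral cohomology of $B\Gamma$ is annihilated by 8. So it suffices
to show that, on $\CP^N$, the classes $k_i(\beta)$ vanish and the classes
$\ell_i(\beta)$ are divisible by 8.

The subgroup $\{\pm 1\}$ acts antipodally on both spheres, and an odd map of $S^3$
of degree one is homotopic to the identity through odd maps \cite{olum}. Hence
$\beta$ becomes trivial on $\mathbb{RP}^{2N+1}$. The projection to $\CP^N$ is
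injective on mod 2 cohomology, so $k_i(\beta) = 0$.

The series $y/\tanh y$ lies in $1 + y^2\Z_{(2)}[[y^2]]$. Writing its logarithm as
$\sum c_jy^{2j}$ and differentiating with respect to $y^2$ shows that
$jc_j \in \Z_{(2)}$. The logarithm of the Hirzebruch class of $\xi$ is
\[ \sum_{j \geq 1} c_j\,(5^{2j}-1)(13^{2j}-1)\,y^{2j} . \]
Each bracket is divisible by $8j$ in $\Z_{(2)}$, so all coefficients are divisible
by 64. Thus $1 + 8\sum\ell_i(\beta) \equiv 1 \bmod 64$, as required.
\end{proof}

\begin{lem}\label{lem:lens}
Let $V = U_1 \oplus c\chi$ and $V' = U_5 \oplus c\chi$ for some $c \geq 0$. The
homotopy equivalence $S(V')/\Gamma \to S(V)/\Gamma$ induced by the join of $\theta$
with the identity has the pull-back of $\beta$ as its smooth normal invariant.
\end{lem}

\begin{proof}
Compute the normal invariant of
$S(V') \times_\Gamma S(V) \to S(V) \times_\Gamma S(V)$ by (N2) for the first
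projection and by (N3) for the second, and restrict to the diagonal.
\end{proof}

\section{Two actions on the octic double solid}\label{sec:threefold}

In this section we prove Theorem \ref{thm:borel}. We first construct an
equivariant map $Y_5 \to Y_1$, and then compute the normal invariants it gives
rise to.

\subsection{The threefold and its fixed curves}

\begin{constr}\label{constr:y}
The octics invariant under \eqref{eq:action} include $x_0^8$, $x_1^8$, $u^8$ and
$v^8$, so a general one is smooth by Bertini's theorem. Let $f$ be a general
invariant octic close to
\[ f_0 = (u^4-v^4)^2 + x_0^4(uv-x_0^2)^2 + x_0^3x_1^5 , \]
and let $Y = \{w^2 = f\}$.
\end{constr}

The threefold $Y$ is simply-connected with torsion-free cohomology. The group
$H^2(Y)$ is generated by $h = c_1(\cL)$, where $\cL = \cO(1)$, and $p_1(Y)$ is a
multiple of $h^2$. The action preserves the equation and has determinant one, so
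it preserves the holomorphic volume form. Lift it to $\cL$ so that $x_0$ and
$x_1$ are invariant sections. The Euler and normal bundle sequences give
\begin{equation}\label{eq:ty}
TY_a = 2\cL + \cL\chi^a + \cL\chi^{-a} + \cL^4 - \cL^8 - 1 \in K_\Gamma(Y_a).
\end{equation}

Every non-trivial subgroup of $\Gamma$ contains $g^4$. So the action is free away
from the fixed set of $g^4$, which is the disjoint union of the smooth connected
curves
\[ C = \{u = v = 0\}, \qquad D = \{x_0 = x_1 = 0\}. \]

The group acts trivially on $C$ and on $\cL|_C$, which has degree 2. Conjugating
the second summand of the normal bundle $\cL\chi^a \oplus \cL\chi^{-a}$ identifies
it, as a real $\Gamma$-bundle, with $(\cL \oplus \overline{\cL}) \otimes \chi^a$.
Since $\cL \oplus \overline{\cL}$ is trivial on $C$, we obtain a tubular
neighbourhood
\[ N_C = C \times D(U_a) \subset Y_a , \]
whose product structure is the same for $a = 1$ and $a = 5$. Here $D(U_a)$ is the
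unit disc.

The two actions agree on $D$, because $g^5 = g \cdot g^4$. The normal bundle of
$D$ is $\cL \oplus \cL$, and $g^4$ acts on $\cL|_D$ as $-1$. Let $N_D$ be an
invariant tubular neighbourhood.

\begin{lem}\label{lem:phi}
There is a smooth function $\phi \colon D \to U(1)$ with $\phi(gp) = -\phi(p)$.
\end{lem}

\begin{proof}
A fixed point of $g$ on $D$ would have $uv = 0$, but $g$ exchanges the two points
with $u = 0$ and also the two with $v = 0$. So all stabilisers lie in the kernel
of $\chi^4$, and $\chi^4$ defines a flat complex line bundle on the closed oriented
surface $D/\Gamma$. Such a bundle is topologically trivial. A nowhere-vanishing
section gives a continuous $\phi$, which we approximate equivariantly by a smooth
one.
\end{proof}

The bundle automorphisms $\psi_\pm := \mathrm{diag}(\phi,\phi^{\pm1})$ of
$\cL \oplus \cL$ therefore satisfy $\psi_\pm \circ g^5 = g \circ \psi_\pm$, where
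$g$ acts as on $Y_1$. In other words, they are equivariant diffeomorphisms from
$N_D \subset Y_5$ to $N_D \subset Y_1$. Multiplication by $\phi$ lifts them to
equivariant isomorphisms of $\cL$.

Let
\[ M := \big(Y \setminus \mathrm{int}(N_C \cup N_D)\big)/\Gamma . \]
This manifold does not depend on $a$, but the identification of its fundamental
group with $\Gamma$ does, and we write $M_a$ when that matters. Its boundary
consists of $C \times L_a$, where $L_a := S(U_a)/\Gamma$, and
$\partial_D := \partial N_D/\Gamma$. Note that $L_1$ and $L_5$ are likewise the
same oriented manifold.

The class $h$ descends to $M$. The curves have real codimension 4, so the map
$M_a \to B$ given by the covering and $h$ is an isomorphism on $\pi_1$ and $\pi_2$.
The holomorphic volume form gives $M$ a spin structure $\fs$. The only other one
is $\fs + \alpha$, where $\alpha$ generates $H^1(M;\Z/2)$.

\begin{lem}\label{lem:summands}
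$M$ has $(S^3 \times S^3) \# (S^3 \times S^3)$ as a connected summand.
\end{lem}

\begin{proof}
Near $(x_0,x_1,u,v) = (1,0,1,1)$ the functions $u^4-v^4$, $uv-1$ and $x_1$ are
coordinates on $\{x_0 = 1\}$, so $\{w^2 = f_0\}$ has an $A_4$ singularity there.
The orbit of this point is free. Hence, for thin $N_C$ and $N_D$, the interior of
$M$ contains an $A_4$ Milnor fibre. This is a 2-connected 6-manifold with boundary
$S^5$ and third Betti number 4, so it is the complement of a disc in
$(S^3 \times S^3) \# (S^3 \times S^3)$.
\end{proof}

\subsection{An equivariant homotopy equivalence}

Write $Y_a^\circ := Y_a \setminus \mathrm{int}\, N_C$. For a $\Gamma$-map
$F \colon Y_5 \to Y_1$ and a closed free $\Gamma$-manifold $Z$, let
$F_Z \colon Y_5 \times_\Gamma Z \to Y_1 \times_\Gamma Z$ be the induced map.

\begin{prop}\label{prop:equiv}
There is a $\Gamma$-map $F \colon Y_5 \to Y_1$, which is a homotopy equivalence of
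the underlying spaces, such that
\begin{enumerate}
\item on $N_C$ it is the product of $\id_C$ with the cone on $\theta$;
\item for every $Z$, the map $F_Z$ restricts to a homotopy equivalence of manifolds
with boundary $Y_5^\circ \times_\Gamma Z \to Y_1^\circ \times_\Gamma Z$ whose
topological normal invariant is trivial.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: changing the boundary of $M_1$.}
By Lemmas \ref{lem:beta} and \ref{lem:lens}, the map $\bar\theta \colon L_5 \to L_1$
induced by $\theta$ has trivial normal invariant in
$[L_1,G/\Top] = H^2(L_1;\Z/2) = [L_1,G/O]$. Choose a connected smooth normal bordism
$Q \to L_1 \times [0,1]$ from the identity to $\bar\theta$. The intersection form on
the kernel of this map in integral homology is even and unimodular, so the
signature of $Q$ is divisible by 8. After connected sums with Freedman's
$E_8$-manifold \cite{freedman} we may assume that $Q$ is a topological normal
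bordism of signature zero.

Consider the degree one normal map
\[ P := M_1 \cup (C \times Q) \longrightarrow
   M_1 \cup (C \times L_1 \times [0,1]) \cong M_1 . \]
On the boundary it is the homotopy equivalence
$(\id_C \times \bar\theta) \sqcup \id_{\partial_D}$. The homomorphism
$\pi_1(C \times L_1) \to \Gamma$ is the projection to $\pi_1(L_1)$, so the surgery
obstruction in $L_6^h(\Z\Gamma)$ is that of $C \times Q$ with reference map
$C \times Q \to Q \to B\Gamma$. This vanishes, because $C$ is an oriented boundary.
So $P$ is normally bordant, relative to its boundary, to a homotopy equivalence
\[ e \colon M' \to M_1, \qquad \partial M' = (C \times L_5) \sqcup \partial_D . \]
As $P$ is obtained from $M_1$ by attaching a normal bordism along the boundary, $e$
is normally bordant to $\id_{M_1}$ by a bordism that is a product over $\partial_D$.

\smallskip\emph{Step 2: smoothing $M'$.}
The Kirby--Siebenmann class of $P$ relative to its boundary is Poincar\'e dual to a
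multiple of $[C \times \mathrm{pt}]$. The image of this dual class in
$H_2(M_1;\Z/2)$ is invariant under bordism relative to the boundary. Now evaluation
of $h$ identifies $H_2(M_1;\Z) \cong H_2(B;\Z)$ with $\Z$, and sends
$[C \times \mathrm{pt}]$ to 2. Hence the relative Kirby--Siebenmann class of $M'$
vanishes, and the smooth structure of $\partial M'$ extends over $M'$.

\smallskip\emph{Step 3: gluing $M'$ to $M_5$.}
Define $b_\pm \colon \partial M_5 \to \partial M'$ to be the identity on
$C \times L_5$ and to be induced by $\psi_\pm$ on $\partial_D$. Both maps respect
the $\Gamma$-coverings. Both pull $e^*h$ back to $h$, since $h$ comes from $C$ on
the first component and $\psi_\pm$ lifts to $\cL$ on the second. So the maps from
$M'$ and $M_5$ to $B$ extend over $M' \cup_{b_\pm} -M_5$.

We choose the sign to make this union spin. The normal data give spin structures on
$P$ and $M'$ that agree on the boundary, with the first restricting to $\fs$ on
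$M_1$. A spin structure on $C \times Q$ is a product of spin structures on the
factors. Hence the one that $M'$ induces on $C \times L_5$ has the same $C$-factor
as $\fs$, and so is the restriction of either $\fs$ or $\fs + \alpha$ from $M_5$.
On $\partial_D$ it induces $\fs$.

Up to homotopy, $\psi_\pm$ multiplies the trivialisation of the canonical bundle by
its determinant. So it changes $\fs$ by the mod 2 class of
$\det\psi_\pm \colon \partial_D \to U(1)$. For $\psi_-$ the determinant is 1. For
$\psi_+$ it is $\phi^2$, whose mod 2 class is $\alpha$ because its square root
$\phi$ transforms by $\chi^4$. We take $b = b_-$ in the case of $\fs$, and $b = b_+$
in the case of $\fs + \alpha$. Then $N := M' \cup_b -M_5$ is spin.

\smallskip\emph{Step 4: the bordism class of $N$.}
The numbers $h^3$ and $p_1h$ are invariants of oriented topological bordism over
$\CP^\infty$, so we may compute them on $P \cup_b -M_5$. This contains two
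oppositely oriented copies of $(M,h)$. Attaching $M \times [0,1]$ along them gives a
bordism to
\[ (C \times \widehat Q) \sqcup T , \]
where $\widehat Q$ is obtained by identifying the two ends of $Q$, and $T$ is the
mapping torus of $b|_{\partial_D}$.

On $C \times Q$ the class $h$ is pulled back from $C$. As the ends of $Q$ are
rational homology spheres, on $C \times \widehat Q$ it is rationally pulled back
from $C \times S^1$. So $h^3 = 0$ there. Also $p_1 = 0$ rationally, because
$\widehat Q$ has signature zero. The manifold $T$ is finitely covered by a linear
$S^3$-bundle over $D \times S^1$. This bounds the associated disc bundle, over which
every class of degree 2 extends, so both numbers vanish on $T$ too. By Lemma
\ref{lem:bordism}, $[N] = 0 \in \Omega_6^{\Spin}(B)$.

\smallskip\emph{Step 5: assembling $F$.}
The manifolds $M'$ and $M_5$ are homotopy equivalent, so have the same Euler
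characteristic. By Lemma \ref{lem:summands} and Theorem \ref{thm:kreck}, $b$
extends to a diffeomorphism $M_5 \to M'$. Its lift to the universal covers is
equivariant, and can be chosen to be the identity on $C \times S(U_5)$. On
$\partial N_D$ it is then $g^i\psi_\pm$ for some $i$. So it extends to an
equivariant homeomorphism
\[ Y_5 \longrightarrow Y' := \big(C \times D(U_5)\big) \cup \widetilde{M'} \cup N_D . \]
Let $F$ be its composition with the map $Y' \to Y_1$ given on the three pieces by
$\id_C$ times the cone on $\theta$, the lift of $e$, and the identity. This is a
homotopy equivalence on each piece and on their intersections, and (i) holds.

For (ii), take the normal bordism from $e$ to $\id_{M_1}$ found in Step 1 and pull
it back along the bundle $\widetilde{M_1} \times_\Gamma Z \to M_1$. It is a product
over $\partial N_D \times_\Gamma Z$, so it extends by the product bordism over
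$N_D \times_\Gamma Z$.
\end{proof}

\subsection{Computing the normal invariant}

The map $F$ sends $h$ to $\pm h$, and hence preserves $p_1(Y)$. Since $H^4(Y)$ is
torsion-free and $[Y,G/\Top][\frac12] \cong H^4(Y;\Z[\frac12])$, it follows that
\begin{equation}\label{eq:fibre}
\ell_1(\eta(F)) = 0, \qquad \eta(F) = 0 \in [Y,G/\Top][\tfrac12].
\end{equation}

\begin{prop}\label{prop:normal}
$\eta(F_Z) = 0 \in [Y_1 \times_\Gamma Z, G/\Top]$ for every closed free
$\Gamma$-manifold $Z$.
\end{prop}

\begin{proof}
The pull-back of $\eta(F_Z)$ to the 8-fold cover $Y \times Z$ comes from $\eta(F)$.
As $G/\Top$ is an infinite loop space, the transfer and \eqref{eq:fibre} show that
$\eta(F_Z)$ vanishes after inverting 2.

To work at 2, embed $Z$ equivariantly in $S := S((N+1)\chi)$ with
$2N \geq \dim Z + 6$. By (N1), $\eta(F_Z)$ is the restriction of $\eta(F_S)$. Let
$\kappa \in H^d(Y_1 \times_\Gamma S;A)$ be one of the classes $\ell_i(\eta(F_S))$ or
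$k_i(\eta(F_S))$, with $A = \Z_{(2)}$ or $\Z/2$ respectively. It suffices to prove
that $\kappa = 0$ when $d \leq 2N$.

The submanifold $C \times S/\Gamma$ has normal bundle $U_1$, with Euler class $y^2$.
By Proposition \ref{prop:equiv}(ii), $\kappa$ vanishes on its complement. So
$\kappa$ is the Gysin image of a class
\[ c \in H^{d-4}(C \times S/\Gamma;A), \]
and its restriction to $C \times S/\Gamma$ is $cy^2$. On the other hand, by
Proposition \ref{prop:equiv}(i) and (N3), the restriction of $\eta(F_S)$ to
$C \times S/\Gamma$ is the pull-back of $\beta$. Lemma \ref{lem:beta} gives
$cy^2 = 0$.

In this range of degrees, multiplication by $y^2$ is injective on
$H^*(C \times S/\Gamma;\Z/2)$. With $\Z_{(2)}$ coefficients its kernel is
$H^*(C;\Z_{(2)})$, which lies in degrees at most 2. So $c = 0$, except possibly when
$\kappa = \ell_1$ and $c \in \Z_{(2)}$. In that case the restriction of $\kappa$ to
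a fibre $Y$ is $c$ times the Poincar\'e dual of $C$, a class of infinite order. Now
\eqref{eq:fibre} forces $c = 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:borel}]
The homotopy equivalence $F_Z$ is a map of fibre bundles over $Z/\Gamma$. Over each
cell of the base it is a homotopy equivalence of simply-connected complexes, so
$F_Z$ is simple by the sum formula for Whitehead torsion. Now apply Propositions
\ref{prop:normal} and \ref{prop:surgery}.
\end{proof}

\section{Distinguishing the smooth structures}\label{sec:smooth}

To see the difference between $\chi$ and $\chi^5$ in the tangent bundle, we need a
Calabi--Yau manifold with a free action whose quotient receives a map from a lens
space of large dimension.

\subsection{The free factor}

\begin{constr}\label{constr:z}
Let $g$ act on $(\PP^1)^4$ by
\[ \big((s_1:t_1),\dots,(s_4:t_4)\big) \mapsto
   \big((s_2:t_2),(s_3:t_3),(s_4:t_4),(s_1:-t_1)\big), \]
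and diagonally on $\Pi := (\PP^1)^{4n}$. The same formula lifts the action to
$\cH := \cO(2,\dots,2)$. The element $g^4$ changes the sign of every $t_i$, so it has
finitely many fixed points. The invariant sections $\prod_i (As_i^2 + A't_i^2)$, for
$A, A' \in \C$, have no common zero. Hence the zero set $Z_n$ of a general invariant
section is smooth and misses those points, and $\Gamma$ acts freely on it.
\end{constr}

By adjunction and the Lefschetz hyperplane theorem, $Z_n$ is simply-connected with
trivial canonical bundle, $H^q(\cO_{Z_n}) = 0$ for $0 < q < 4n-1$, and the pair
$(\Pi,Z_n)$ is $(4n-1)$-connected. Since $\dim Z_n$ is odd and $g$ has no fixed
point, the holomorphic Lefschetz formula shows that $g$ preserves the holomorphic
volume form.

The point $o \in \Pi$ where all $t_i$ vanish is fixed. The group acts trivially on
$\cH_o$, and the tangent representation there is
$R := n(\chi + \chi^3 + \chi^5 + \chi^7)$. Let $J$ be the real permutation
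representation on the factors of $\Pi$. Regarding $\Pi$ as a product of round
spheres embeds it equivariantly in $R \oplus J$, with normal bundle $\Pi \times J$.
Therefore
\begin{equation}\label{eq:tz}
TZ_n = R - \cH \in KO_\Gamma(Z_n).
\end{equation}

\subsection{Restricting to a lens space}

For complex line bundles $\mu$ and $\nu$ put
\[ \rho(\mu,\nu) := 2\mu + \mu\nu + \mu\nu^{-1} + \mu^4 - \mu^8 . \]
Let $\cL_q$ be the line bundle on $X_j$ that comes from the $q$th copy of $Y$, and
let $a_{jq} \in \{1,5\}$ record the action on that copy. By \eqref{eq:ty} and
\eqref{eq:tz}, the stable tangent bundle of $X_j$ is the real bundle underlying
\begin{equation}\label{eq:tx}
\sum_{q=1}^r \rho(\cL_q,\chi^{a_{jq}}) + R - \cH .
\end{equation}

\begin{prop}\label{prop:smooth}
If $2^n > (24r+4)^2$ and there is a diffeomorphism $\Phi \colon X_j \to X_i$, then
$i \in \{j, r-j\}$.
\end{prop}

\begin{proof}
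Let $K := S(2n\chi)/\Gamma$, a lens space of dimension $4n-1$. As $(\Pi,Z_n)$ is
$(4n-1)$-connected, the constant map from $S(2n\chi)$ to $o$ is equivariantly
homotopic to a map into $Z_n$. Together with a constant map to $C^r$, this defines
$\iota \colon K \to X_j$, inducing the identity on $\Gamma$, such that
$\iota^*\cL_q$ and $\iota^*\cH$ are trivial.

Every complex line bundle on $K$ is a power of $\chi$. So $\Phi \circ \iota$ pulls
back $\chi$, $\cL_q$ and $\cH$ to some $\chi^a$, $\chi^{c_q}$ and $\chi^d$, with $a$
odd. Substituting $\chi^a$ for $\chi$ leaves $R$ unchanged. Since
$\Phi^*TX_i \cong TX_j$, formula \eqref{eq:tx} shows that the virtual representation
\[ \Delta := \Big(\sum_q \rho(\chi^{c_q},\chi^{a a_{iq}}) - \chi^d\Big)
           - \Big(\sum_q \rho(1,\chi^{a_{jq}}) - 1\Big), \]
which has rank zero, gives the zero class in $KO(K)$. Its complexification
$\Delta + \overline\Delta$ therefore vanishes in the complex $K$-theory of $K$. That
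ring is $R(\Gamma)/(\chi-1)^{2n}$ \cite[\S2.7]{atiyah}.

For $\gamma \neq 1$, the character value $(\Delta + \overline\Delta)(\gamma)$ is thus
divisible by $(\gamma-1)^{2n}$ in $\Z[\gamma]$. The field $\Q(\gamma)$ has degree at
most 4, and $\gamma - 1$ has norm $\pm 2$. All conjugates of the character value
have modulus at most $24r+4$, because $\Delta$ is a signed sum of $12r+2$
one-dimensional characters. If the value were non-zero, taking norms would give
$2^{2n} \leq (24r+4)^4$. Hence $\Delta + \overline\Delta = 0$ in $R(\Gamma)$.

For odd $a'$, the trivial character has multiplicity 2 in $\rho(\chi^c,\chi^{a'})$ if
$c \equiv 0 \bmod 8$, and multiplicity at most 0 otherwise. Its multiplicity in the
second bracket of $\Delta$ is $2r-1$. The first bracket can match this only if all
$\chi^{c_q}$ and $\chi^d$ are trivial. What remains is
\[ \sum_q (\chi^{a a_{iq}} + \chi^{-a a_{iq}})
   = \sum_q (\chi^{a_{jq}} + \chi^{-a_{jq}}) . \]
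This gives $i = j$ if $a \equiv \pm1 \bmod 8$, and $i = r-j$ if
$a \equiv \pm 5 \bmod 8$.
\end{proof}

\subsection{Proof of the main theorem}

The group $\Gamma$ acts freely and algebraically on the simply-connected projective
manifold $Y^r \times Z_n$, and preserves the volume form of each factor. This proves
Theorem \ref{thm:main}(i). Theorem \ref{thm:borel} with
$Z = Y_1^{\,r-j-1} \times Y_5^{\,j} \times Z_n$ shows that $X_j$ is homeomorphic to
$X_{j+1}$, which proves (ii). Part (iii) is Proposition \ref{prop:smooth}.

To deduce Theorem \ref{thm:cy}, choose $r \in \{2k,\dots,2k+3\}$ such that
$n = (m+1-3r)/4$ is an integer. For large $m$ the inequality in (iii) holds, so
$X_0,\dots,X_{k-1}$ are homeomorphic and pairwise non-diffeomorphic. By Yau's theorem
\cite{yau}, each invariant K\"ahler class on $Y$ or $Z_n$ contains a unique
Ricci-flat K\"ahler metric, which is therefore invariant. The two actions on $Y$
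have the same image in its automorphism group, so one product metric descends to
every $X_j$. \qed

\section{Asymptotically conical $\Spin(7)$-manifolds}\label{sec:spin7}

We now prove Theorem \ref{thm:spin7}. Here the smooth structures are separated by a
secondary invariant of the end.

\subsection{The examples}

The adjoint bundle of $SU(3) \to SU(3)/SU(2) = S^5$ is
\[ \widetilde E = \{ (z,A) : z \in S^5 \subset \C^3,\; A \in \mathfrak{su}(z^\perp) \}. \]
Lehmann \cite[Theorem A]{lehmann} proved that $\widetilde E$ has a complete,
asymptotically conical metric with holonomy $\Spin(7)$, whose $\Spin(7)$-structure is
invariant under $SU(3) \times U(1)$. The circle factor is given by right
multiplication by the centraliser of $SU(2)$, which in this model multiplies $z$ by
scalars. So the structure is invariant under the natural action of $U(3)$.

Let $\Gamma$ act through the representations
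\[ V = \chi \oplus \chi \oplus \chi \qquad \text{and} \qquad
   V' = \chi^5 \oplus \chi^5 \oplus \chi . \]
Both actions are free. The quotients $E$ and $E'$ are complete and asymptotically
conical, with holonomy $\Spin(7)$. They are the total spaces of the rank 3 bundles
$\mathfrak{su}(\zeta)$ and $\mathfrak{su}(\zeta')$ over the lens spaces
$L = S(V)/\Gamma$ and $L' = S(V')/\Gamma$, where $\zeta$ and $\zeta'$ are the rank 2
complex bundles with fibre $z^\perp$. Let $e \colon L' \to L$ be the homotopy
equivalence of Lemma \ref{lem:lens}.

\begin{lem}\label{lem:bundle}
$e^*\zeta \cong \zeta'$.
\end{lem}

\begin{proof}
With $\tau = \chi - 1$, the complex $K$-theory of $S(4\chi)/\Gamma$ is
$\Z[\tau]/(\tau^4, \varrho)$, where $\varrho = 8\tau + 28\tau^2 + 56\tau^3$. In this
ring
\[ 2(\chi^4-1) = 8\tau + 12\tau^2 + 8\tau^3 = (1 - 2\tau + \tau^2)\varrho = 0 . \]
So $V' - V = 2\chi(\chi^4-1)$ vanishes on the 6-skeleton $B_6$ of $B\Gamma$. Rank 3
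complex bundles on a 6-complex are determined by their stable class, so $V$ and $V'$
are isomorphic over $B_6$.

Let $S_6$ denote their common sphere bundle. The maps
$S_6 \to S(V) \times_\Gamma E\Gamma \simeq L$ and $S_6 \to L'$ are 6-connected, and
they pull back $\zeta$ and $\zeta'$ to the same bundle, namely the orthogonal
complement of the tautological section. Compose a right homotopy inverse of the
second with the first. The result is a map $L' \to L$ that pulls back $\zeta$ to
$\zeta'$, induces the identity on $\Gamma$, and has degree one. By Olum \cite{olum}
it is homotopic to $e$.
\end{proof}

\begin{prop}\label{prop:ehomeo}
$E$ and $E'$ are homeomorphic.
\end{prop}

\begin{proof}
By Lemma \ref{lem:bundle}, $e$ is covered by a homotopy equivalence of pairs between
the closed disc bundles. Its topological normal invariant is trivial by (N2) and
Lemmas \ref{lem:beta} and \ref{lem:lens}. The boundary of each disc bundle has the
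same fundamental group as the whole, so we can cancel the Whitehead torsion by
attaching an $h$-cobordism to the boundary of the source. By duality the map of
boundaries then becomes simple too. The attachment changes neither the normal
invariant nor, since $h$-cobordisms are invertible, the interior. Now the
$\pi$-$\pi$ theorem \cite[Theorem 3.3]{wall} and the $s$-cobordism theorem give a
homeomorphism.
\end{proof}

\subsection{An invariant of the ends}

Sending a unit element of $\mathfrak{su}(2)$ to one of its eigenlines identifies the
unit sphere bundle of $E$ with $\Sigma := \PP(\zeta)$. Let $x \in H^2(\Sigma)$ be the
first Chern class of the tautological line bundle. Since $c(\zeta) = (1+y)^3$,
\begin{equation}\label{eq:ring}
H^*(\Sigma) = H^*(L)[x]/(x^2 - 3xy + 3y^2).
\end{equation}
Thus $H^2(\Sigma) = \Z x \oplus (\Z/8)y$ and $H^3(\Sigma) = 0$, while
$H^4(\Sigma) \cong (\Z/8)^2$ has basis $xy$, $y^2$. The linking form satisfies
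\begin{equation}\label{eq:link}
\mathrm{lk}(y^2,y^2) = 0, \qquad \mathrm{lk}(xy,y^2) = \pm\tfrac18, \qquad
\mathrm{lk}(x^2,y^2) = \pm\tfrac38 .
\end{equation}
By Lemma \ref{lem:bundle}, $e$ is covered by a homotopy equivalence
$\hat e \colon \Sigma' \to \Sigma$ from $\Sigma' := \PP(\zeta')$ that preserves $x$,
$y$ and the orientation. Its smooth normal invariant is the pull-back of $\beta$ by
the map that classifies $y$.

The oriented manifold $\Sigma$ has two spin structures. Fix one. Because
$\Omega_7^{\Spin}(\CP^\infty \times \CP^\infty) = 0$, there is a spin coboundary $W$
over which $x$ and $y$ extend. Classes of degree 4 on $W$ lift uniquely to
$H^4(W,\Sigma;\Q)$, so products of two of them are rational numbers. Set
\[ s := \frac{x^2y^2}{2} + xy^3, \qquad
   t := \frac{x^4}{24} - \frac{x^2p_1(W)}{48} \qquad \in \Q/\Z . \]
On a closed spin 8-manifold, $x^2y^2 \equiv Sq^2(xy^2)$ is even, and $t$ is the index
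of the Dirac operator twisted by the line bundle with Chern class $x$, minus the
untwisted index. So $s$ and $t$ do not depend on $W$. Let
$I(\Sigma) \subset (\Q/\Z)^2$ be the set of pairs $(s,t)$ given by the two spin
structures. It is invariant under oriented smooth $h$-cobordisms that preserve $x$
and $y$.

\begin{lem}\label{lem:invariant}
$I(\Sigma) \neq I(\Sigma')$.
\end{lem}

\begin{proof}
First we show that the two spin structures have different values of $s$. Glue
coboundaries for them to form a closed oriented manifold $\widehat W$. Then
$w_2(\widehat W)$ is the Mayer--Vietoris coboundary of the generator $\alpha$ of
$H^1(\Sigma;\Z/2)$. By Wu's formula and \eqref{eq:ring},
\[ \langle x^2y^2, [\widehat W]\rangle \equiv \langle w_2\, xy^2, [\widehat W]\rangle
   \equiv \langle \alpha xy^2, [\Sigma]\rangle \equiv 1 \mod 2 . \]
So the two values of $s$ differ by $\frac12$.

Now let $W$ be a coboundary realising $(s,t) \in I(\Sigma)$. Pulling back $\beta$ by
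the extension of $y$ defines a smooth degree one normal map $W' \to W$. Its boundary
is normally bordant to $\hat e$, so we may take it to equal $\hat e$. By
\eqref{eq:p1xi}, $W'$ is spin and $p_1(W')$ is rationally the pull-back of
$p_1(W) \pm 4032y^2$. Hence $W'$ gives the same value of $s$, while by
\eqref{eq:link} the value of $t$ changes by
\[ \pm\tfrac{4032}{48}\, x^2y^2 = \pm 84 \cdot \tfrac38 = \tfrac12 \in \Q/\Z . \]
Thus $(s,t+\frac12)$ lies in $I(\Sigma')$. By the first paragraph it does not lie in
$I(\Sigma)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:spin7}}

In view of Proposition \ref{prop:ehomeo}, it remains to rule out a PL homeomorphism.
The space $PL/O$ is 6-connected and $E$ is homotopy equivalent to a 5-complex, so if
$E$ and $E'$ were PL homeomorphic they would be diffeomorphic. Then $\Sigma$ and
$\Sigma'$ would be smoothly $h$-cobordant.

The induced ring isomorphism has the form $y \mapsto \epsilon y$,
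$x \mapsto \pm x + cy$, with $\epsilon$ odd. It preserves the linking form up to
sign, so $\epsilon^3 \equiv \pm1 \bmod 8$ by \eqref{eq:link}, that is,
$\epsilon = \pm1$. Complex conjugation is a diffeomorphism of $\Sigma$ that changes
the signs of $x$ and $y$. Replacing a line in $\zeta$ by its orthogonal complement is
a diffeomorphism that fixes $y$ and sends $x$ to $3y - x$. After composing with
these we may assume that $y \mapsto y$ and $x \mapsto x + cy$.

The relation in \eqref{eq:ring} now requires $2c \equiv 0$ and
$c^2 - 3c \equiv 0 \bmod 8$, so $c \equiv 0$. The $h$-cobordism therefore preserves
$x$ and $y$, and by \eqref{eq:link} it also preserves orientations. This contradicts
Lemma \ref{lem:invariant}. \qed

\end{document}
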